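\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[top=1.25in,bottom=1.25in,left=1in,right=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}{Claim}
\theoremstyle{remark}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\title{Fractional Coloring of the Plane: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The fractional chromatic number of the plane, $\chi_f(\R^2)$, is that of the
graph in which two points of the plane are adjacent when they are 1 apart.
Cranston and Rabern proved that $\chi_f(\R^2)\ge 76/21\approx3.6190$, by
classifying tiles and then discharging in three phases. Larger lower bounds are
now known, by way of computer calculation or ergodic theory. Here we give a
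short counting proof that $\chi_f(\R^2)\ge 11/3\approx3.6667$. It uses no
computer, no tiling, and no discharging.
\end{abstract}
\maketitle

\section{Introduction}

Call two points of the plane \emph{adjacent} if the distance between them is 1,
and call a set of points \emph{independent} if no two of them are adjacent. In
1950, Nelson asked how few independent sets can cover the plane; this number is
$\chi(\R^2)$. A pattern of hexagons shows that seven are enough, and the
7-vertex Moser spindle~\cite{Moser} shows that three are not
(see~\cite{Soifer} for the history). De Grey~\cite{deGrey} raised the lower
bound to 5 in 2018, and a 2026 preprint of OpenAI~\cite{OpenAI} raises it to 6.

A \emph{fractional coloring} of a graph $G$ puts nonnegative weights on its
independent sets so that the sets containing any given vertex have total weight
at least 1. The infimum of the total weight of such a coloring is $\chi_f(G)$.
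Let $G$ be a \emph{unit distance graph}, that is, the graph induced by a finite
nonempty set of points in the plane, and let $\alpha(G)$ be the size of its
largest independent set. Summing the covering condition over the vertices of
$G$ gives
\begin{equation}\label{ratio}
\chi_f(\R^2)\ge\chi_f(G)\ge\frac{|V(G)|}{\alpha(G)}.
\end{equation}

The spindle gives $\chi_f(\R^2)\ge\frac72$, and a construction of
Croft~\cite{Croft} gives $\chi_f(\R^2)<4.36$; see~\cite{HO}. Fisher and Ullman
\cite[pp.~63--66]{SU} reached $\frac{32}9$ by attaching spindles to a piece of
the triangular lattice. Cranston and Rabern~\cite{CR} let this piece grow and
proved that $\chi_f(\R^2)\ge\frac{76}{21}$; they also indicated how to reach
$\frac{105}{29}$. Their proof cuts the lattice into tiles of eight shapes, and
then moves weight among vertices, tiles, and spindles by six rules.

The lower bound was later raised to $\frac{383}{102}$ by Exoo and
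Ismailescu~\cite{EI}, to $3.8991$ by Bellitto, P\^echer, and
S\'edillot~\cite{BPS}, to 4 by Matolcsi, Ruzsa, Varga, and
Zs\'amboki~\cite{MRVZ}, and beyond 4 by D\'ucz and Varga~\cite{DV}. To our
knowledge, all of these proofs depend on a computer; for example, the linear
program in~\cite{MRVZ} has 182,304 variables. Another route is due to Li and
Su~\cite{LS}, who transfer density bounds for measurable sets to finite graphs,
using an ergodic rigidity theorem from~\cite{OpenAI}.

Our aim is a simple proof rather than a new record. We show that
$\chi_f(\R^2)\ge\frac{11}3>\frac{76}{21}$, by counting the equilateral triangles
of side 2 in an independent set, once from below and once from above. The proof
relies on no earlier result, but it does borrow ideas. The pigeonhole step in
our Claim~\ref{witness} is the one that Cranston and Rabern use for their
5-spindle blocks~\cite[Claim~4]{CR}. Inclusion--exclusion with counts of pairs
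is standard for measurable sets, going back at least to
Sz\'ekely~\cite{Szekely}. The use of the Moser lattice, of large boxes, and of
symmetry to compare congruent configurations follows~\cite{ACMVZ,MRVZ}. What we
add is the pair of inequalities in Lemmas~\ref{many} and~\ref{few}, which
together take the place of the tiling and the discharging.

\section{A First Lower Bound}

In this section we define our graphs and make two exact counts. These already
give the bound $\frac72$, by a calculation that we will imitate later.

We identify the plane with $\C$, and let
\[
\omega=\frac{1+i\sqrt3}2,\qquad \rho=\frac{5+i\sqrt{11}}6,\qquad
\Lambda=\Z+\Z\omega.
\]
Thus $\Lambda$ is the triangular lattice, $|\rho|=1$, and $|1-\rho|=1/\sqrt3$.
The \emph{Moser lattice} is $\Lambda+\rho\Lambda$. Since $\rho\notin\Q(\omega)$,
each of its points has a unique expression $a+b\omega+c\rho+d\rho\omega$ with
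integer \emph{coordinates} $a,b,c,d$. Let $G_n$ be the unit distance graph on
the $n^4$ points whose coordinates all lie in $\{1,\ldots,n\}$. Let $F$ be the
slightly larger box of points whose coordinates all lie in
$\{-1,\ldots,n+2\}$, and let $N=|F|=(n+4)^4$.

Everything we count is built from the six points
\[
p_1=0,\quad p_2=1,\quad p_3=\omega,\qquad
c_1=1+\omega,\quad c_2=\omega-1,\quad c_3=1-\omega,
\]
shown in Figure~\ref{pics}(A). The $c_j$ are the corners of an equilateral
triangle of side 2, and the midpoints of its sides form the unit triangle
$\Delta=\{p_1,p_2,p_3\}$. Note that $c_j$ is adjacent to $p_k$ whenever
$j\ne k$. Let $w_j=c_j-p_j$. The vectors $\pm w_1,\pm w_2,\pm w_3$ are precisely
the vectors of length $\sqrt3$ in $\Lambda$. For $\{j,k,l\}=\{1,2,3\}$, let
\[
D_j=\{0,\ p_k-p_j,\ p_l-p_j,\ w_j\}.
\]
This is a \emph{diamond}: every two of its points are adjacent, except for $0$
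and $w_j$. Since $|w_j-\rho w_j|=1$, the set $D_j\cup\rho D_j$ is a Moser
spindle; see Figure~\ref{pics}(B).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.6,
  dot/.style={circle,draw,fill=black,inner sep=1.8pt},
  hole/.style={circle,draw,fill=white,inner sep=1.8pt}]
\draw (1.5,0.866)--(-0.5,0.866)--(0.5,-0.866)--cycle;
\draw[fill=black!12] (0,0)--(1,0)--(0.5,0.866)--cycle;
\draw[dashed] (1,1.732)--(2,0);
\node[hole,label=left:{$p_1$}] at (0,0) {};
\node[hole,label=below right:{$p_2$}] at (1,0) {};
\node[hole,label=above:{$p_3$}] at (0.5,0.866) {};
\node[dot,label=right:{$c_1$}] at (1.5,0.866) {};
\node[dot,label=left:{$c_2$}] at (-0.5,0.866) {};
\node[dot,label=right:{$c_3$}] at (0.5,-0.866) {};
\node[hole,label=right:{$c_2+w_1$}] at (1,1.732) {};
\node[hole,label=right:{$c_3+w_1$}] at (2,0) {};
\node at (0.5,0.3) {$\Delta$};
\node at (0.5,-1.3) {(A)};
\begin{scope}[xshift=4.4cm,yshift=-0.3cm]
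\draw (0,0)--(1,0)--(1.5,0.866)--(0.5,0.866)--cycle;
\draw (1,0)--(0.5,0.866);
\draw[very thick] (0,0)--(0.833,0.553)--(0.771,1.551)--(-0.062,0.998)--cycle;
\draw[very thick] (0.833,0.553)--(-0.062,0.998);
\draw[dashed] (1.5,0.866)--(0.771,1.551);
\node[hole,label=left:{$0$}] at (0,0) {};
\node[hole] at (1,0) {};
\node[hole] at (0.5,0.866) {};
\node[hole] at (0.833,0.553) {};
\node[hole] at (-0.062,0.998) {};
\node[hole,label=right:{$w_1$}] at (1.5,0.866) {};
\node[hole,label=above:{$\rho w_1$}] at (0.771,1.551) {};
\node at (0.7,-1) {(B)};
\end{scope}
\end{tikzpicture}
\caption{(A) The six points, and two further neighbors of $c_1$.
(B)~The diamond $D_1$ and, in bold, the diamond $\rho D_1$.\label{pics}}
\end{figure}

For the rest of the proof, $I$ is an independent set in $G_n$. Call a vector of
the Moser lattice \emph{short} if each of its coordinates has absolute value at
most 2. The points $p_j$ and $c_j$, their differences, and the points of
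$\rho D_j$ are all short. If $v$ is short, then $I\pm v\subseteq F$. In
particular, exactly $|I|$ points $x\in F$ satisfy $x+v\in I$.

Let $P(v)$ be the number of points $x\in I$ with $x+v\in I$, and let
\[
A=\sum_{j=1}^3P(w_j),\qquad A'=\sum_{j=1}^3P(\rho w_j).
\]
So $A$ counts the unordered pairs in $I$ at distance $\sqrt3$ whose difference
is in $\Lambda$, and $A'$ counts those whose difference is in $\rho\Lambda$.
The reflection $z\mapsto\rho\omega\overline z$ reverses the order of the four
coordinates. It therefore maps $G_n$ to itself and exchanges $\Lambda$ with
$\rho\Lambda$. Hence \emph{reflecting $I$ preserves $|I|$ and exchanges $A$
with $A'$}.

For each $j$, we define
\begin{align*}
Q_j&=\{x\in I: x+w_j\notin I\text{ and }x+\rho w_j\notin I\},\\
E_j&=\{x\in F: \text{the diamond $x+\rho D_j$ contains no point of $I$}\}.
\end{align*}
Let $q=|Q_1|+|Q_2|+|Q_3|$ and $e=|E_1|+|E_2|+|E_3|$.

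\begin{lem}\label{counts}
We have $q=3|I|-A-A'$ and $e=3N-12|I|+A'$.
\end{lem}
\begin{proof}
The points $x+w_j$ and $x+\rho w_j$ are adjacent, so at most one of them is in
$I$. Thus $|Q_j|=|I|-P(w_j)-P(\rho w_j)$.

As $x$ ranges over $F$, the diamonds $x+\rho D_j$ contain $4|I|$ points of $I$,
counted with multiplicity. Each diamond contains at most two, and it contains
two exactly when $x$ and $x+\rho w_j$ are both in $I$. So the number of these
diamonds that meet $I$ is $4|I|-P(\rho w_j)$, and $|E_j|=N-4|I|+P(\rho w_j)$.
Now sum both identities over $j$.
\end{proof}

Lemma~\ref{counts} gives $0\le q+2e=6N-21|I|+A'-A$. After reflecting $I$ if
necessary we have $A'\le A$, so $|I|\le\frac27N$. Since $N/n^4\to1$, this
recovers the bound $\chi_f(\R^2)\ge\frac72$. To do better, we must show that
$q$ and $e$ cannot both be small.

\section{An Improved Lower Bound}

We now count the translates of $\{c_1,c_2,c_3\}$ that lie in $I$. Let
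\[
T=\{x: x+c_1,\ x+c_2,\ x+c_3\in I\},
\]
and note that $T\subseteq F$. We show first that $T$ is large unless $A$ is
large, and then that each point of $T$ forces a nearby point of $Q_j$ or $E_j$.

\subsection{Triangle Result}

\begin{lem}\label{many}
We have $9|I|\le 2N+A+|T|$.
\end{lem}
\begin{proof}
Fix $x\in F$. Let $y_j\in\{0,1\}$ indicate whether $x+p_j\in I$, and let
$z_j\in\{0,1\}$ indicate whether $x+c_j\in I$. We claim that
\begin{equation}\label{six}
2(y_1+y_2+y_3)+(z_1+z_2+z_3)\le 2+(y_1z_1+y_2z_2+y_3z_3)+z_1z_2z_3.
\end{equation}
If some $y_j$ is 1, then $y_k=z_k=0$ for both $k\ne j$, and each side equals
$2+z_j$. Otherwise \eqref{six} reads $z_1+z_2+z_3\le2+z_1z_2z_3$, which is clear.

Now sum \eqref{six} over all $x\in F$. Each $y_j$ and each $z_j$ sums to $|I|$,
the product $y_jz_j$ sums to $P(w_j)$, and $z_1z_2z_3$ sums to $|T|$.
\end{proof}

\subsection{Spindle Result}

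\begin{lem}\label{few}
For each $j$, we have $|T|\le2|Q_j|+|E_j|$. Consequently, $3|T|\le 2q+e$.
\end{lem}
\begin{proof}
Write $\{j,k,l\}=\{1,2,3\}$.

\begin{cl}\label{witness}
If $x\in T$, then $x+c_k\in Q_j$, or $x+c_l\in Q_j$, or $x+\Delta$ meets $E_j$.
\end{cl}
\begin{proof}
Suppose that neither $x+c_k$ nor $x+c_l$ is in $Q_j$. Since
$(c_k+w_j)-c_j=c_k-p_j$ has length 1, the point $x+c_k+w_j$ is adjacent to
$x+c_j\in I$, so it is not in $I$. But $x+c_k\in I\setminus Q_j$, so
$x+c_k+\rho w_j\in I$. In the same way, $x+c_l+\rho w_j\in I$.

Consider the points $x+p+v$ with $p\in\Delta$ and $v\in\rho D_j$, arranged in an
array with three rows, indexed by $p$, and four columns, indexed by $v$. Each
row is a diamond and each column is a unit triangle. For $v=0$ and for
$v=\rho w_j$, both $x+c_k+v$ and $x+c_l+v$ are in $I$. Every point of $\Delta$
is adjacent to $c_k$ or to $c_l$, so these two columns contain no point of $I$.
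The other two columns contain at most one point of $I$ each. Hence some row
$x+p+\rho D_j$ contains no point of $I$. Also $x+p\in F$, since it differs from
$x+c_j\in I$ by a short vector. Thus $x+p\in E_j$.
\end{proof}

\begin{cl}\label{disjoint}
The triangles $x+\Delta$ with $x\in T$ are pairwise disjoint.
\end{cl}
\begin{proof}
If $x\ne x'$ and $x+\Delta$ meets $x'+\Delta$, then $|x-x'|=1$. So $x+c_1$ and
$x'+c_1$ are adjacent, and cannot both be in $I$.
\end{proof}

Each of the first two alternatives in Claim~\ref{witness} holds for at most
$|Q_j|$ points $x\in T$. By Claim~\ref{disjoint}, the third holds for at most
$|E_j|$ points $x\in T$. This proves the first inequality, and summing over $j$
gives the second.
\end{proof}

\subsection{Main Result}

\begin{thm}\label{main}
For every $n\ge1$, we have $\alpha(G_n)\le\frac3{11}(n+4)^4$. Hence
\[
\chi_f(\R^2)\ge\frac{11}3>\frac{76}{21}.
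\]
\end{thm}
\begin{proof}
Let $I$ be a largest independent set in $G_n$. Reflecting $I$ if necessary, we
assume this time that $A\le A'$. By Lemmas~\ref{few} and~\ref{counts},
\[
3|T|\le 2q+e=3N-6|I|-2A-A'\le 3N-6|I|-3A.
\]
So $A+|T|\le N-2|I|$. Now Lemma~\ref{many} gives $9|I|\le3N-2|I|$, that is,
$|I|\le\frac3{11}N$. By~\eqref{ratio},
\[
\chi_f(\R^2)\ge\chi_f(G_n)\ge\frac{11}3\left(\frac n{n+4}\right)^4,
\]
and we let $n$ tend to infinity.
\end{proof}

In particular, a single finite graph gives the bound of Cranston and Rabern.
When $n=1228$ we have $(\frac n{n+4})^4\ge1-\frac{16}{n+4}=\frac{76}{77}$, so
$\chi_f(G_{1228})\ge\frac{11}3\cdot\frac{76}{77}=\frac{76}{21}$.

\section{Variants and Open Questions}

We close with two related settings, and with what our argument leaves open.

The vertices of $G_n$ lie in $\Q(\sqrt3,\sqrt{11})^2$, as do those of the graphs
in~\cite{CR}. So the bound $\frac{11}3$ holds for this subset of the plane too.
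Also, by the averaging argument of Larman and Rogers~\cite{LR}, a measurable
independent set has upper density at most $\alpha(G)/|V(G)|$ for every unit
distance graph $G$. Theorem~\ref{main} thus bounds this density by $\frac3{11}$.
This is better than Sz\'ekely's bound of $\frac{12}{43}$~\cite{Szekely}, though
well short of the computer-assisted bound $0.2470$ of Ambrus et
al.~\cite{ACMVZ}.

The Moser lattice is 4-colorable (see~\cite{Ducz}), so $\alpha(G_n)\ge n^4/4$,
and our graphs cannot give a bound greater than 4. We do not know how close they
come.

\begin{question}
Does $\alpha(G_n)/n^4$ tend to $\frac14$? Can a counting argument like the one
above prove that $\chi_f(\R^2)\ge4$?
\end{question}

\end{document}
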